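# Abelian varieties with a uniformization of arithmetic type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $C$ be an elliptic curve over $\mathbf C$. In the language of Mazur [19], $C$ has a "hyperbolic uniformization of arithmetic type" if some modular curve $X_1(N)$ maps onto it. Serre asked which curves have one. Ribet [24] determined them, subject to Serre's conjecture on mod $\ell$ representations, which is now a theorem [15].

**(1.1) Theorem** [Shimura, Ribet, Khare–Wintenberger]. *Some $X_1(N)$ maps onto $C$ if and only if either $C$ has complex multiplication, or $C$ is defined over $\overline{\mathbf Q}$ and is isogenous to all its Galois conjugates.*

The groups $\Gamma_1(N)$ lie in a single commensurability class. In this article we answer Serre's question, unconditionally, for congruence subgroups of all arithmetic groups of Hermitian type, and for abelian varieties of every dimension.

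Let $G$ be a simply connected semisimple group over $\mathbf Q$ whose symmetric space $X$ is Hermitian, and let $\Gamma\subset G(\mathbf Q)$ be a congruence subgroup. We call the quasi-projective variety $S=\Gamma\backslash X$ an *arithmetic variety*. A simple complex abelian variety $B$ is *uniformized* by $S$ if there is a non-constant morphism of algebraic varieties $S\to B$.

The one-dimensional examples are the *Shimura curves*. For these, $\Gamma$ lies in the norm one group of a quaternion algebra $D$ over a totally real field $F$, and $D$ splits at exactly one real place. We use that place to view $F$ as a subfield of $\mathbf R$. Modular curves are the case $D=M(2,\mathbf Q)$. The congruence condition is essential, since without it Belyi's theorem uniformizes every elliptic curve over $\overline{\mathbf Q}$.

Suppose that $C/\overline{\mathbf Q}$ has no complex multiplication. Let $k$ be the fixed field of the group of automorphisms $\sigma$ of $\overline{\mathbf Q}$ for which ${}^\sigma C$ is isogenous to $C$. The group $\mathrm{Gal}(\overline{\mathbf Q}/k)$ acts projectively on $V_\ell(C)$, and so acts on the trace zero endomorphisms of $V_\ell(C)$. Call a finite place $v$ of $k$ *discrete* if, for $\ell$ prime to $v$, a decomposition group at $v$ fixes no non-zero endomorphism of trace zero. When $k=\mathbf Q(j(C))$ and $v\nmid6$, this can be read off from $j(C)$; see (6.1).

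**(1.2) Theorem.** *Every elliptic curve with complex multiplication is uniformized by a Shimura curve. For any other complex elliptic curve $C$, the following are equivalent:*

*(i) $C$ is uniformized by an arithmetic variety;*

*(ii) $C$ is uniformized by a Shimura curve;*

*(iii) $C$ is defined over $\overline{\mathbf Q}$, the field $k$ is totally real, and either $[k:\mathbf Q]$ is odd or some place of $k$ is discrete.*

For example, $C$ is uniformized whenever $j(C)$ is totally real and either has odd degree or is not an algebraic integer. The last condition in (iii) is a real restriction. Over each totally real field of even degree we find infinitely many elliptic curves which no arithmetic variety uniformizes. One of them has invariant
$$j=1728+\frac{3+\sqrt5}{2}.$$
This curve is modular over $\mathbf Q(\sqrt5)$, by [11].

In §2 we attach to a simple abelian variety $B$ a *rank*, which is one for varieties of CM type and two for elliptic curves without complex multiplication. When the rank is at most two, we define a number field $k(B)$ and a notion of discrete place. Theorem 1.2 follows from the next two results.

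**(1.3) Theorem.** *Let $A$ be a non-zero complex abelian variety, with simple factors $B_1,\dots,B_s$. Then $A$ is a quotient of the Jacobian of a Shimura curve if and only if the following conditions hold:*

*(a) each $B_i$ is defined over $\overline{\mathbf Q}$ and has rank at most two;*

*(b) the compositum $k$ of the fields $k(B_i)$ is totally real;*

*(c) either $[k:\mathbf Q]$ is odd, or some finite place of $k$ is discrete for all the $B_i$.*

**(1.4) Theorem.** *Suppose that $G$ is almost simple over $\mathbf Q$ and that $\dim S\ge2$. Then every simple abelian variety uniformized by $S$ is of CM type.*

Several pieces of this picture are known.

- Pyle [23] extended Ribet's analysis to all simple factors of $J_1(N)$. Guitart [12] carried the construction of abelian varieties of $\mathbf{GL}_2$-type over to any number field.
- Over a fixed totally real field, the parity condition for a modular elliptic curve to come from a Shimura curve is classical; see Blasius [3]. It does not settle the question over $\mathbf C$, where one may twist, pass to an isogenous curve, and raise or lower the ground field.
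- Dummigan and Tiwari [9] recently showed, over a field of odd degree, that uniformization by a curve attached to that field implies modularity.
- Johansson and Thorne [14] obtained a conditional self-duality restriction on the Galois representations in the cohomology of Shimura varieties. It is close in spirit to (b).
- Theorem 1.4 is known for important classes of ball quotients; see [6], [7], [20], [21]. We prove it for all of them. We use Oda's idea of restricting to translates of a subvariety, developed in [7], and a weight argument of Clozel [6].

The sufficiency in (1.3) rests on Taylor's potential modularity theorem. The devices used in §4 to control the resulting field are familiar in that subject. For the use of Shimura curves over fields of odd degree in this way, see Alpöge [1].

What is new here is the classification, together with the examples. We prove no new modularity theorem, and we do not find the smallest field $F$ which serves. Two harder problems in this subject also remain open: Elkies's conjecture that $\mathbf Q$-curves have bounded degree, and the construction of an abelian variety for every Hilbert newform of weight two. For the second, (1.2) shows that the missing varieties cannot in general be found in the Albanese variety of any Shimura variety.

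## 2. Abelian varieties of rank at most two.

Number fields are subfields of $\overline{\mathbf Q}\subset\mathbf C$, and $G_K=\mathrm{Gal}(\overline{\mathbf Q}/K)$. Fix a prime $\ell$. For an abelian variety $J$ over $\overline{\mathbf Q}$, put $V(J)=V_\ell(J)\otimes\overline{\mathbf Q}_\ell$. A model of $J$ gives an action of an open subgroup of $G_{\mathbf Q}$ on $V(J)$, and two models give the same action of a smaller open subgroup. We say that a relation between representations holds *virtually* if it holds on some open subgroup.

Let $B$ be a simple abelian variety over $\overline{\mathbf Q}$. Let $Z$ be the center of $\mathcal D=\mathbf Q\otimes\mathrm{End}(B)$, and write $[\mathcal D:Z]=t^2$. The *rank* of $B$ is
$$r=\frac{2\dim B}{t\,[Z:\mathbf Q]}.$$
It is a multiple of $t$, because $\mathcal D$ acts on $H_1(B(\mathbf C),\mathbf Q)$. It equals one exactly when $B$ is of CM type.

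By Faltings's theorems [10], $V(B)$ is semisimple with commutant $\mathcal D\otimes\overline{\mathbf Q}_\ell$ under every small open subgroup. Hence
$$V(B)=\bigoplus_{\lambda:Z\to\overline{\mathbf Q}_\ell}W_\lambda^{\oplus t},$$
where $Z$ acts through $\lambda$ on the summand indexed by $\lambda$. Each $W_\lambda$ has dimension $r$ and is irreducible on every open subgroup. No two of them are virtually isomorphic. Moreover, $B$ is a quotient of an abelian variety $J$ if and only if $V(J)$ virtually contains one of the $W_\lambda$, and then it virtually contains them all.

For $\sigma\in G_{\mathbf Q}$, let ${}^\sigma W_\lambda$ be the representation $g\mapsto W_\lambda(\sigma^{-1}g\sigma)$. An isogeny $\mu:{}^\sigma B\to B$ defines an automorphism $\iota_\mu$ of $Z$ by the rule $\mu\circ{}^\sigma z=\iota_\mu(z)\circ\mu$.

**(2.1) Lemma.** *The representations ${}^\sigma W_\lambda$ and $W_{\lambda'}$ are virtually isomorphic if and only if there is an isogeny $\mu:{}^\sigma B\to B$ with $\lambda'\circ\iota_\mu=\lambda$.*

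*Proof.* The part of $V({}^\sigma B)$ on which ${}^\sigma z$ acts by $\lambda(z)$ is a sum of copies of ${}^\sigma W_\lambda$. An isogeny $\mu$ carries it onto the summand of $V(B)$ indexed by $\lambda\circ\iota_\mu^{-1}$. This gives one implication.

Conversely, a virtual isomorphism yields an isogeny $\mu$, by Faltings. Then $W_{\lambda'}$ and $W_{\lambda\circ\iota_\mu^{-1}}$ are virtually isomorphic, so their indices agree. ∎

Suppose that $r=2$. The elements $\sigma$ for which ${}^\sigma W_\lambda$ is virtually isomorphic to $W_\lambda$ form an open subgroup of $G_{\mathbf Q}$. By (2.1), they are those which admit an isogeny $\mu$ with $\iota_\mu=1$. So the subgroup is independent of $\ell$ and $\lambda$. We let $k(B)$ be its fixed field.

For $\sigma\in G_{k(B)}$, Schur's lemma gives an operator $T_\sigma$, unique up to scalars, with
$$W_\lambda(g)\,T_\sigma=T_\sigma\,W_\lambda(\sigma^{-1}g\sigma)$$
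for all $g$ in a small open subgroup. Conjugation by the $T_\sigma$ defines a representation $\mathrm{Ad}_\lambda$ of $G_{k(B)}$ on the trace zero endomorphisms of $W_\lambda$.

Let $F$ contain $k(B)$. A finite place $u$ of $F$ is *discrete for $B$* if the decomposition group $G_{F_u}$ fixes no non-zero vector of $\mathrm{Ad}_\lambda$, for every $\ell$ prime to $u$ and every $\lambda$.

Only finitely many places of $k(B)$ are discrete. Indeed, $\mathrm{Ad}_\lambda$ is unramified almost everywhere, and every element of $\mathbf{GL}_2$ commutes with a non-zero matrix of trace zero.

For a two-dimensional representation $\rho$, write $\mathrm{ad}\,\rho$ for its action on endomorphisms of trace zero.

**(2.2) Proposition.** *Let $B$ have rank two, and let $\rho$ be a representation of $G_F$ which is virtually isomorphic to $W_\lambda$. Then $F\supset k(B)$, and $\mathrm{ad}\,\rho$ is the restriction of $\mathrm{Ad}_\lambda$ to $G_F$.*

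*Proof.* Identify the two spaces by a virtual isomorphism. For $\sigma\in G_F$, the operator $\rho(\sigma)$ satisfies the equation which defines $T_\sigma$. ∎

Now suppose that $r=1$, so that $B$ has a CM type $(Z,\Phi)$. Let $K^*$ be the reflex field, and let $k(B)$ be its maximal real subfield. The conjugate ${}^\sigma B$ has type $\sigma\Phi$. Thus there is an isogeny with $\iota_\mu=1$ exactly when $\sigma$ fixes $K^*$. There is one with $\iota_\mu$ equal to complex conjugation exactly when $\sigma$ acts on $K^*$ as complex conjugation.

If $F\supset k(B)$ is totally real, a finite place of $F$ is *discrete for $B$* if it does not split in $FK^*$.

**(2.3) Proposition.** *Let $B$ have rank one and let $F$ be totally real. Let $\rho$ be a semisimple two-dimensional representation of $G_F$ which virtually contains $W_\lambda$, and whose determinant is virtually the cyclotomic character. Then $F\supset k(B)$, and the restriction of $\rho$ to $G_{FK^*}$ is a sum of two characters.*

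*Proof.* By the Weil pairing, $W_\lambda\otimes W_{\bar\lambda}$ is virtually the cyclotomic character. So $\rho$ is virtually $W_\lambda\oplus W_{\bar\lambda}$.

Conjugation by $\sigma\in G_F$ permutes these two characters, and (2.1) shows that $\sigma$ fixes $k(B)$. If $\sigma$ fixes $K^*$, then conjugation by $\sigma$ fixes each of the two characters. In that case $\rho(\sigma)$ preserves both eigenlines. ∎

In either rank, the following is clear from the definitions. Let $u'$ be a place of $F'\supset F$ lying over $u$. If $u'$ is discrete, so is $u$. The converse holds when $F'_{u'}=F_u$.

## 3. Factors of Jacobians of Shimura curves.

Let $F$ be totally real. By a *form over $F$* we mean a cuspidal automorphic representation of $\mathbf{GL}_2(\mathbf A_F)$ coming from a Hilbert newform of parallel weight two. We fix isomorphisms $\overline{\mathbf Q}_\ell\approx\mathbf C$.

**(3.1) Theorem** [Carayol, Taylor]. *To each form $\pi$ over $F$ is attached an irreducible representation $\rho_\pi:G_F\to\mathbf{GL}(2,\overline{\mathbf Q}_\ell)$, whose determinant is the cyclotomic character times a character of finite order. For $u\nmid\ell$, the Frobenius-semisimplified restriction of $\rho_\pi$ to $G_{F_u}$ corresponds to $\pi_u$ under the suitably normalized local Langlands correspondence.*

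See [5] and [27].

Let $D$ be a quaternion algebra over $F\subset\mathbf R$, split at the given real place and ramified at the others. For a compact open subgroup $U$ of $(D\otimes\mathbf A_f)^*$, let $J_U$ be the Jacobian of the canonical model over $F$ of the complete adelic Shimura curve of level $U$. Each geometric component of this curve is covered by a completed curve $\Gamma\backslash X$ attached to $D$. Conversely, each such completed curve is covered by a component, for small $U$ [8, §2.1].

**(3.2) Theorem** [Shimura, Jacquet–Langlands, Carayol]. *Up to twists by characters of finite order, $V(J_U)$ is a direct sum of representations $\rho_\pi$. The forms $\pi$ which occur for some $U$ are exactly those which lie in the discrete series at every finite place where $D$ ramifies.*

See [13] and [5, §2].

**(3.3) Lemma.** *Suppose that $u\nmid\ell$. Then $\pi_u$ lies in the discrete series if and only if $G_{F_u}$ fixes no non-zero vector of $\mathrm{ad}\,\rho_\pi$.*

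*Proof.* If $\pi_u$ is supercuspidal, the local representation is irreducible, and Schur's lemma applies.

If $\pi_u$ is special, the monodromy operator $N$ is non-zero. A fixed endomorphism of trace zero commutes with $N$, and so is a multiple of $N$. But Frobenius multiplies $N$ by a scalar other than one.

If $\pi_u$ is a principal series, then $N=0$. Either the local representation is a sum of two characters, or Frobenius has a non-trivial unipotent part which commutes with the whole image. In both cases there is a non-zero fixed vector. ∎

**(3.4) Proposition.** *Let $B$ be a simple complex abelian variety.*

*(i) Suppose that $B$ is uniformized by a curve attached to $D$. Then $B$ is defined over $\overline{\mathbf Q}$ and has rank at most two. The field $F$ contains $k(B)$, and every finite place where $D$ ramifies is discrete for $B$.*

*(ii) Suppose that $B$ is defined over $\overline{\mathbf Q}$. Let $\pi$ be a form over $F$ which lies in the discrete series at every finite place where $D$ ramifies. If $\rho_\pi$ virtually contains some $W_\lambda$, then $B$ is uniformized by a curve attached to $D$.*

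*Proof.* In (i), $B$ is a quotient of some $J_U$ over $\mathbf C$, and therefore is defined over $\overline{\mathbf Q}$. For each $\ell$ and $\lambda$, (3.2) provides a form $\pi$ such that $\rho_\pi$ virtually contains $W_\lambda$. Hence $r\le2$, and $F\supset k(B)$ by (2.2) or (2.3).

Let $D$ ramify at the finite place $u$, and take $\ell$ prime to $u$. By (3.3), $G_{F_u}$ fixes no non-zero vector of $\mathrm{ad}\,\rho_\pi$. If $r=2$, then $u$ is discrete by (2.2). If $r=1$, then $u$ cannot split in $FK^*$, for by (2.3) the local representation would then be a sum of two characters.

In (ii), $V(J_U)$ virtually contains $W_\lambda$ for small $U$. So $B$ is a quotient of $J_U$ over $\overline{\mathbf Q}$, and hence of the Jacobian of one of the components. ∎

This proves that the conditions of (1.3) are necessary. Suppose that $A$ is a quotient of the Jacobian of a curve attached to $D$. Then (a) holds, and (b) holds because $k\subset F$.

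If $[k:\mathbf Q]$ is even, so is $[F:\mathbf Q]$. Then $D$ ramifies at an odd number of real places, and therefore at some finite place. That place is discrete for all the $B_i$, and so is the place of $k$ below it. This is (c).

## 4. Construction of uniformizations.

We need two results from the literature.

**(4.1) Theorem** [Ribet, Pyle, Guitart]. *Let $B$ have rank two. There is an abelian variety $A_B$ over $k(B)$, isogenous over $\overline{\mathbf Q}$ to a power of $B$, whose algebra of $k(B)$-endomorphisms contains a number field $M$ of degree $\dim A_B$.*

This is proved in [12, §3] by the method of [24, §6]. The hypothesis there is that the isogenies ${}^\sigma B\to B$ can be chosen compatibly with all of $\mathcal D$. Ours are compatible with $Z$, and the Skolem–Noether theorem lets us adjust them.

**(4.2) Theorem** [Taylor; Barnet-Lamb, Gee, Geraghty, Taylor]. *Let $k$ be totally real. Consider finitely many weakly compatible systems of irreducible two-dimensional representations of $G_k$. Assume that their determinants are totally odd, and that at every embedding of $k$ they have the Hodge–Tate numbers of an elliptic curve. Then there is a finite totally real Galois extension $F'/k$ such that the restriction to $G_{F'}$ of every member of these systems has the form $\rho_\pi$.*

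This is a case of [2, Theorem 5.4.1]. The method originates in [28].

**(4.3) Proposition.** *Consider finitely many varieties $B_i$ of rank two, and let $k$ be a totally real field containing all the $k(B_i)$. There is a finite totally real Galois extension $F'/k$ with the following property. Let $F$ be an intermediate field with $\mathrm{Gal}(F'/F)$ solvable. Then for each $i$ and each $\ell$, there is a form $\pi_i$ over $F$ such that $\rho_{\pi_i}$ is virtually isomorphic to one of the representations $W_\lambda$ of $B_i$.*

*Proof.* Let $B$ be one of the $B_i$, and regard $A_B$ as a variety over $k$. Splitting its Tate modules under $M$ gives a weakly compatible system of two-dimensional representations of $G_k$. Each member is virtually a two-dimensional subrepresentation of a power of $V(B)$. So it is virtually some $W_\lambda$, and is irreducible on every open subgroup.

We check the other hypotheses of (4.2), as in [24, (3.2)]. Choose an embedding $k\to\mathbf R$. Complex conjugation on $A_B(\mathbf C)$ induces an $M$-linear involution of $H_1(A_B(\mathbf C),\mathbf Q)$. Its $\mathbf C$-linear extension interchanges the two Hodge components.

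Each embedding of $M$ in $\mathbf C$ cuts out a plane in $H_1(A_B(\mathbf C),\mathbf C)$, stable under this involution. The plane therefore meets each Hodge component in a line, and the involution has determinant $-1$ on it. This gives both the Hodge–Tate numbers and the oddness. Let $F'$ be the field supplied by (4.2).

It remains to descend from $F'$ to $F$. By induction it suffices to treat a cyclic step $F_1/F_0$ of prime degree. Let $\rho$ be a member of one of our systems, with $\rho|_{G_{F_1}}\approx\rho_{\pi'}$.

By strong multiplicity one, $\pi'$ is invariant under $\mathrm{Gal}(F_1/F_0)$. It is therefore the base change of a form $\pi$ over $F_0$ [17]. The representations $\rho_\pi$ and $\rho|_{G_{F_0}}$ have isomorphic irreducible restrictions to $G_{F_1}$. Hence they differ by a character of $\mathrm{Gal}(F_1/F_0)$, which we absorb into $\pi$. ∎

**(4.4) Proposition.** *Let $B$ have rank one, and let $F\supset k(B)$ be totally real. There is a form $\pi$ over $F$ such that $\rho_\pi$ virtually contains $W_\lambda$. Given a place $u$ of $F$ which is discrete for $B$, we may take $\pi_u$ supercuspidal.*

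*Proof.* Put $K=FK^*$, a CM quadratic extension of $F$. By the main theorem of complex multiplication [26], $W_\lambda$ comes from an algebraic Hecke character whose infinity type is induced from a CM type of $K^*$.

There is an algebraic Hecke character $\psi$ of $K$ whose infinity type is induced from the same CM type [29]. Its $\ell$-adic character is virtually $W_\lambda$. Automorphic induction [13] gives a form $\pi$ over $F$ for which $\rho_\pi$ is induced from this character.

Suppose that $u$ does not split in $K$. The units of $K_u$ embed in $G_K^{\mathrm{ab}}$, and $\mathrm{Gal}(K/F)$ acts non-trivially on them. After multiplying $\psi$ by a character of finite order, we may therefore assume that $\psi_u$ differs from its conjugate. Then $\pi_u$ is supercuspidal. ∎

**(4.5) Lemma.** *Suppose that a simple abelian variety $B$ is uniformized by a curve attached to $D$. Then every power of $B$ is a quotient of the Jacobian of a curve attached to $D$.*

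*Proof.* Let $\omega\neq0$ be a holomorphic differential on the upper half plane which is pulled back from $B$ through $\Gamma\backslash X$. For $g$ in the norm one group $D^1$, the translate $g^*\omega$ is pulled back from $B$ through the curve attached to $\Gamma\cap g^{-1}\Gamma g$.

If the multiplicity of $B$ in these Jacobians were bounded, the translates would span a space of finite dimension. As $D^1$ is dense in $\mathbf{SL}(2,\mathbf R)$, that space would be a representation of $\mathbf{SL}(2,\mathbf R)$. By Borel's density theorem, the $\Gamma$-invariant vector $\omega$ would be fixed by the whole group. No non-zero differential has this property. ∎

*Proof of (1.3).* Necessity was shown in §3. Assume (a), (b) and (c). Apply (4.3) to those $B_i$ which have rank two, and obtain $F'/k$. If there are none, put $F'=k$.

Suppose first that $[k:\mathbf Q]$ is odd. Let $F$ be the fixed field of a Sylow 2-subgroup of $\mathrm{Gal}(F'/k)$. Then $[F:\mathbf Q]$ is odd, so we may choose $D$ over $F$ unramified at all finite places. Take any prime $\ell$.

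Suppose instead that $[k:\mathbf Q]$ is even, and let $v$ be discrete for all the $B_i$. Let $F$ be the fixed field of a decomposition group for $v$ in $\mathrm{Gal}(F'/k)$. Then $F$ has a place $u$ with $F_u=k_v$, and $u$ is again discrete for all the $B_i$. Since $[F:\mathbf Q]$ is even, we may choose $D$ ramified at $u$ and at no other finite place. Take $\ell$ prime to $u$.

In both cases $\mathrm{Gal}(F'/F)$ is solvable. By (4.3) and (4.4), there are forms $\pi_i$ over $F$ such that $\rho_{\pi_i}$ virtually contains a representation $W_\lambda$ of $B_i$.

In the second case, each $\pi_i$ lies in the discrete series at $u$. In rank two this follows from (2.2) and (3.3). In rank one we arrange it by (4.4).

By (3.4)(ii), every $B_i$ is uniformized by a curve attached to $D$. Apply (4.5) to each $B_i$ and intersect the resulting congruence subgroups. The Jacobian so obtained contains each $B_i$ at least as often as $A$ does, and so maps onto $A$. ∎

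In particular, every simple abelian variety of CM type is uniformized by a Shimura curve, since some place of $k(B)$ is inert in $K^*$.

## 5. Arithmetic varieties of higher dimension.

We prove (1.4). Let $f:S\to B$ be non-constant, with $B$ simple. We may assume that $\Gamma$ is neat.

The map $f$ extends to a smooth compactification $\overline S$ of $S$. So $H^1(\overline S,\mathbf C)\ne0$, and this space injects into $H^1(S,\mathbf C)=\mathrm{Hom}(\Gamma,\mathbf C)$. An irreducible lattice of real rank at least two has finite abelianization [18]. Hence $G(\mathbf R)$ is the product of a compact group and $\mathbf{SU}(n,1)$, where $n=\dim S\geq2$, and $X$ is the complex ball.

By the classification of groups of type $A$ [22, §2.3], $G$ is obtained by restriction of scalars from a group $\mathbf{SU}(V,h)$ over a totally real field $F$. The data are as follows:

- $L$ is a CM quadratic extension of $F$;
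- $\Delta$ is a central division algebra of degree $d$ over $L$, with an involution $*$ of the second kind;
- $(V,h)$ is a Hermitian space of dimension $m$ over $\Delta$, with $md=n+1$.

The group is non-compact at exactly one real place $\tau$ of $F$.

**(5.1) Proposition.** *If $m\geq2$, then $B$ is of CM type.*

*Proof.* We restrict $f$ to Shimura curves whose quaternion algebras ramify at too many primes.

After changing $*$ and rescaling $h$, we may assume that $*$ is positive at every real place. We may also assume that $h$ has signature $(n,1)$ at $\tau$ and is positive definite elsewhere.

Diagonalize $h$. Only one diagonal entry has a negative eigenvalue. Since $m\ge 2$, there is a vector $e_1$ for which $b=h(e_1,e_1)$ is totally positive. Replace $h$ by $b^{-1}h$, and $*$ by the positive involution $x\mapsto b^{-1}x^*b$. Then $h(e_1,e_1)=1$. Let $V'$ be the orthogonal complement of $e_1$.

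Let $v$ be a finite place of $F$ which is inert in $L$. We claim that there is $e\in V'$ such that $a=h(e,e)$ has the following two properties:

1. at $\tau$, the Hermitian matrix $a$ has exactly one negative eigenvalue;
2. the reduced characteristic polynomial of $a$ has a simple root in $F_v$ of odd valuation.

Both conditions are open. By weak approximation in $V'$, it suffices to meet them at $\tau$ and at $v$ separately. At $\tau$ this is clear.

At $v$, the algebra $\Delta$ splits. So $V'\otimes F_v=\mathrm{Hom}(E_0,E')$, where $E_0$ and $E'$ are Hermitian spaces over $L_v$ of dimensions $d$ and $(m-1)d$. In these terms $h(e,e)$ is the composite of $e$ with its adjoint. Let $e$ send an orthogonal basis $x_1,\dots,x_d$ of $E_0$ to orthogonal anisotropic vectors $y_1,\dots,y_d$. Then $a$ is diagonal, with entries $(y_i,y_i)/(x_i,x_i)$.

Since $md\geq3$ and $m\ge2$, we have $\dim E'\ge2$, so $E'$ represents every element of $F_v^*$. We may therefore give the first entry odd valuation, and rescale $y_2,\dots,y_d$ so that the other entries differ from it. This proves the claim.

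The field $M_0=F(a)$ is totally real. The eigenvalues of $a$ at the real places of $F$ are the real conjugates of $a$, each repeated $d/[M_0:F]$ times. Exactly one of these eigenvalues is negative. Hence $[M_0:F]=d$, and $a$ is negative at exactly one real place of $M_0$.

Put $M=M_0L\subset\Delta$. Let $H$ be the special unitary group of the form $\langle1,a\rangle$ for $M/M_0$, viewed as a group over $\mathbf Q$. It acts on the span of $e_1$ and $e$, and so embeds in $G$.

The group $H$ is the norm one group of the quaternion algebra $D=(M/M_0,-a)$, which splits at exactly one real place. By property 2, $D$ ramifies at a place of $M_0$ over $v$. The symmetric space $X_H$ is a complex geodesic in the ball, namely the set of negative lines in a plane of signature $(1,1)$.

Any two points of $X$ lie on a complex geodesic, and $G(\mathbf R)$ permutes the complex geodesics transitively. So the lift of $f$ to $X$ is non-constant on $gX_H$ for some $g\in G(\mathbf R)$. This condition on $g$ is open, and $G(\mathbf Q)$ is dense, so we may take $g\in G(\mathbf Q)$. We obtain a non-constant map
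$$\bigl(H(\mathbf Q)\cap g^{-1}\Gamma g\bigr)\backslash X_H\longrightarrow S\longrightarrow B.$$
It is algebraic by Borel's theorem [4]. Thus $B$ is uniformized by a curve attached to $D$.

Suppose that $B$ is not of CM type. By (3.4)(i), $B$ has rank two, and $k(B)$ has a discrete place with the same residue characteristic as $v$. There are infinitely many choices for $v$, but only finitely many discrete places. This is a contradiction. ∎

**(5.2) Proposition.** *If $m=1$, then $B$ is of CM type.*

*Proof.* Here $G$ is the special unitary group of a division algebra of degree $n+1$. The variety $S$ is covered by a component of one of the projective Shimura varieties attached to the corresponding group $\widetilde G$ of unitary similitudes. These are the varieties studied by Kottwitz [16].

Write their cohomology, in the limit over all levels, as
$$H^i=\bigoplus_{\pi_f}\pi_f\otimes R^i(\pi_f).$$
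Here $\pi_f$ runs over irreducible representations of $\widetilde G(\mathbf A_f)$, and $R^i(\pi_f)$ is a representation of the Galois group of the reflex field.

We use the following consequence of [16, Theorem 1]. For each $\pi_f$ there is an integer $c$ such that, for almost all primes $\mathfrak p$, there are numbers $\alpha_0,\dots,\alpha_n$ with
$$\sum_i(-1)^i\,\mathrm{tr}\bigl(\mathrm{Frob}_{\mathfrak p}^{\,\nu}\mid R^i(\pi_f)\bigr)=c\,(\alpha_0^\nu+\dots+\alpha_n^\nu)\qquad(\nu\geq1).$$

Suppose that $R^1(\pi_f)\neq0$. Frobenius eigenvalues in different degrees have different weights, and cannot cancel. Hence $c\ne0$, and $\dim R^i(\pi_f)=|c|\,r_i$, where $r_i$ is the number of the $\alpha_j$ of weight $i$.

Cup product with the canonical class commutes with $\widetilde G(\mathbf A_f)$. So the hard Lefschetz theorem gives $r_1\le r_i$ for $i=1,3,\dots,2n-1$. Thus $nr_1\le n+1$. Since $n\geq2$, we get $r_1=1$.

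Consequently $\mathrm{Frob}_{\mathfrak p}$ has only one eigenvalue on $R^1(\pi_f)$. Frobenius acts semisimply on $H^1$, so it acts there as a scalar. By the Cebotarev density theorem, the whole Galois group acts on $R^1(\pi_f)$ by scalars.

Now $B$ is a quotient of the Albanese variety of a component. So $B$ is defined over $\overline{\mathbf Q}$, and $V(B)$ is virtually a sum of characters. Hence $B$ has rank one. ∎

This proves (1.4).

*Proof of (1.2).* The statement about complex multiplication and the equivalence of (ii) and (iii) are cases of (1.3). Clearly (ii) implies (i).

Assume (i). The variety $S$ is covered by a product of arithmetic varieties attached to the almost simple factors of $G$. A non-constant map from a product is non-constant on some slice, so one of the factors uniformizes $C$. Since $C$ has no complex multiplication, (1.4) shows that this factor is a curve. ∎

The same argument applies to any simple abelian variety. It is uniformized by an arithmetic variety if and only if it satisfies (a), (b) and (c).

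## 6. Elliptic curves with no uniformization.

Let $F$ be a number field, and let $j\in F$ be different from $0$ and $1728$. The curve
$$C_j:\quad Y^2=X^3-3j(j-1728)X-2j(j-1728)^2$$
has invariant $j$ and discriminant $2^{12}3^6j^2(j-1728)^3$.

Let $u\nmid6\ell$ be a place at which $j$ is integral. Inertia at $u$ acts on $V_\ell(C_j)$ through a tame cyclic subgroup of $\mathbf{SL}_2$ [25]. Its order is
$$e_u=\frac{12}{\gcd\bigl(12,\;2\,\mathrm{ord}_u(j)+3\,\mathrm{ord}_u(j-1728)\bigr)}.$$
At most one of the two valuations is non-zero. So $3\mid e_u$ exactly when $3\nmid\mathrm{ord}_u(j)$, and $e_u=4$ exactly when $\mathrm{ord}_u(j-1728)$ is odd. In the remaining cases $e_u\le 2$.

**(6.1) Lemma.** *Suppose that $C_j$ has no complex multiplication. Let $u$ be a finite place of $F$, with residue field of order $q$.*

*(i) If $\mathrm{ord}_u(j)<0$, then $u$ is discrete.*

*(ii) If $u\nmid6$ and $\mathrm{ord}_u(j)\ge0$, then $u$ is discrete if and only if either $3\nmid\mathrm{ord}_u(j)$ and $q\equiv2\pmod3$, or $\mathrm{ord}_u(j-1728)$ is odd and $q\equiv3\pmod4$.*

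*(iii) If $u\mid6$ and $\mathrm{ord}_u(j)=0$, then $u$ is not discrete.*

*Proof.* By (2.2), we may compute with $V_\ell(C_j)$. In case (i) the monodromy operator is non-zero, and we argue as in (3.3).

In case (ii), Frobenius acts on the image of inertia by the $q$th power map. If $q\equiv1\pmod{e_u}$, the local image is abelian and fixes a non-zero endomorphism of trace zero. Otherwise inertia has two distinct eigenlines, which Frobenius interchanges, and the commutant consists of scalars.

In case (iii) the reduction is potentially ordinary, because $0$ is the only supersingular invariant in characteristics 2 and 3. Inertia has finite image, so some power of a Frobenius element is central in the local image. By ordinarity, no power of it is a scalar. The trace zero part of the central element is then a non-zero fixed vector. ∎

**(6.2) Theorem.** *Let $F$ be totally real. Let $x$ be a non-zero integer of $F$ which is prime to $6$, and put $j=x^2+1728$. Suppose that a prime $p\geq5$ splits completely in $F$, and that $3\nmid\mathrm{ord}_{\mathfrak p}(j)$ for exactly one prime $\mathfrak p$ over $p$.*

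*Then $C_j$ has no complex multiplication, $k(C_j)=F$, and no place of $F$ is discrete for $C_j$. In particular, if $[F:\mathbf Q]$ is even, no arithmetic variety uniformizes $C_j$.*

*Proof.* Take $\ell\neq p$. We have $3\mid e_{\mathfrak p}$.

Suppose that $C_j$ has complex multiplication by $K$. Over $FK$, inertia above $\mathfrak p$ acts through roots of unity in $K$ [25, Theorem 6]. This forces $K=\mathbf Q(\sqrt{-3})$. Since 2 is inert in that field, the reduction above 2 is potentially supersingular. But $j\equiv x^2$ is a unit above 2, a contradiction.

Put $k=k(C_j)$, a subfield of $F$, and let $\widetilde F$ be the Galois closure of $F$. For a prime $\mathfrak P$ of $\overline{\mathbf Q}$ over $p$, the inertia group $I_{\mathfrak P}$ lies in $G_{\widetilde F}$. Its image under $\mathrm{Ad}_\lambda$ has order divisible by 3 exactly when $\mathfrak P$ lies over $\mathfrak p$.

For $\sigma\in G_k$, the groups $I_{\mathfrak P}$ and $I_{\sigma\mathfrak P}$ have conjugate images. So $\sigma$ preserves the set of primes of $\widetilde F$ over $\mathfrak p$. This set is one orbit of $\mathrm{Gal}(\widetilde F/F)$, and $\mathrm{Gal}(\widetilde F/\mathbf Q)$ acts simply transitively on the primes over $p$. Therefore $\sigma\in G_F$, and $k=F$.

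Finally, we apply (6.1). The invariant $j$ is integral and is a unit at the places over 6. The difference $j-1728$ is a square. If $u\nmid6$ divides $j$, then $-3\equiv(x/24)^2\pmod u$, so that $q\equiv1\pmod 3$. Thus no place is discrete. The last assertion follows from (1.2). ∎

**(6.3) Corollary.** *Over every totally real field $F$ of even degree there are elliptic curves, in infinitely many $\overline{\mathbf Q}$-isogeny classes, which no arithmetic variety uniformizes.*

*Proof.* Choose a prime $p\equiv1\pmod 3$ which splits completely in $F$, and a prime $\mathfrak p$ over it. Choose $a\in\mathbf Z$ with $\mathrm{ord}_p(a^2+1728)=1$. Take $x\equiv a\pmod{\mathfrak p^2}$, $x\equiv1\pmod6$, and $x\equiv0$ modulo the other primes over $p$. Then (6.2) applies.

The representation $\mathrm{Ad}_\lambda$ depends only on the isogeny class, and for $\ell\ne p$ it is ramified at $\mathfrak p$. Varying $p$ therefore gives infinitely many classes. ∎

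For the example of §1, take $F=\mathbf Q(\sqrt5)$ and $x=(1+\sqrt5)/2$. The norm of $j$ is
$$1728^2+3\cdot1728+1=2991169.$$
This number is prime to 30. It lies strictly between $144^3$ and $145^3$, so some prime $p$ divides it to a power which is not a multiple of 3.

The difference of $j$ and its conjugate is $\sqrt5$, so the two are coprime. Hence $p$ splits in $F$, and just one prime over $p$ divides $j$. Theorem 6.2 applies.

Condition (c) of (1.3) can also fail for a product while holding for each factor. Take $F=\mathbf Q$, $x=1$ and $p=7$ in (6.2). The curve $C_{1729}$ is a quotient of a modular curve, and it has no discrete place over any number field.

A simple abelian surface $B$ of CM type is also uniformized by a Shimura curve, and $k(B)$ is real quadratic. By (1.3), the product $C_{1729}\times B$ is not a quotient of the Jacobian of any Shimura curve.
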